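\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wt}{\widetilde}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mallows}{Mallows}

\title{Cycles in Mallows random permutations with an arbitrary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

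\begin{document}
\maketitle

\begin{abstract}
We consider the numbers $C_1,\dots,C_\ell$ of cycles of lengths $1,\dots,\ell$ in a Mallows permutation of $1,\dots,n$ whose parameter $q>0$ may depend on $n$ in any way. Limit laws for these counts were known when $q$ is fixed and when $n(1-q)$ converges.

We prove a Berry--Esseen bound of optimal order for all linear combinations of the counts, with a constant that depends only on $\ell$. We also find the order of the variances, and thereby determine exactly for which sequences $q(n)$ the count $C_k$ is asymptotically normal. Next we show that $(C_1,\dots,C_\ell)$ is within total variation distance $O(|\log q|+1/n)$ of a vector of independent Poisson variables, and that the term $|\log q|$ cannot be improved. So Poisson behaviour persists whenever $q\to1$, however slowly.

We compute the Poisson means asymptotically. In particular, if $q\downarrow1$ and $n(q-1)\to\infty$ then the number of $k$-cycles, for $k$ odd, is asymptotically Poisson with mean $1/(2k)$. These results answer questions of Mukherjee and of He, M\"uller and Verstraaten.
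\end{abstract}

\section{Introduction and statement of main results}

We write $S_n$ for the group of permutations of $[n]=\{1,\dots,n\}$, and $\inv(\pi)$ for the number of pairs $i<j$ with $\pi(i)>\pi(j)$. Given $q>0$, a random permutation $\Pi\in S_n$ has the $\Mallows(n,q)$ distribution~\cite{Mallows} if
\[
\Pp(\Pi=\pi)=\frac{q^{\inv(\pi)}}{\sum_{\sigma\in S_n}q^{\inv(\sigma)}}\qquad(\pi\in S_n).
\]
Let $C_k$ be the number of $k$-cycles of $\Pi$. For $q=1$ it is classical that $C_1,\dots,C_\ell$ converge to independent Poisson variables with means $1,\frac12,\dots,\frac1\ell$.

Mukherjee~\cite{Mukherjee} extended this to the window $n(1-q)\to\beta\in\R$. There the counts converge, in distribution and in moments, to independent Poisson variables whose positive means are integrals of Starr's limit density~\cite{Starr}. He left the case $n(1-q)\to\infty$ open. Gladkich and Peled~\cite{GP} studied cycle lengths for general $q<1$ and found the order of the expected total number of cycles.

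He, M\"uller and Verstraaten~\cite{HMV} (see also~\cite{He}) treated fixed $q\ne1$, using the regeneration method of Basu and Bhatnagar~\cite{BB}. Let us call a length $k$ \emph{sparse} if $q>1$ and $k$ is odd, and \emph{dense} otherwise. They proved that the dense counts are jointly asymptotically normal on the scale $\sqrt n$, and that the sparse counts have discrete limit laws depending on the parity of $n$. They asked what happens when $q=q(n)\to1$, where regenerations are too rare to be of use, and whether there is a phase transition between Poisson and Gaussian fluctuations. Poisson approximation with $q\to1$ was recently obtained by Rybarczyk~\cite{Ryb} for a different statistic, the clusters of consecutive values. For the cycle counts we know of no limit law outside the two regimes above.

Our first result extends the central limit theorems of~\cite{HMV} to all values of the parameters and supplies the rate. As usual $\Phi$ is the standard normal distribution function.

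\begin{thm}\label{thm:BE}
For every $\ell$ there is a constant $K$ such that the following holds for all $n\ge1$, $q>0$ and $a_1,\dots,a_\ell\in\R$. If $W=\sum_{k\le\ell}a_kC_k$ has variance $\sigma^2>0$, then
\[
\sup_{x\in\R}\big|\Pp(W-\E W\le x\sigma)-\Phi(x)\big|\le\frac{K\max_k|a_k|}{\sigma}.
\]
\end{thm}

The order is optimal. Indeed, by Chebyshev's inequality an integer-valued variable with standard deviation $\sigma\ge1$ has an atom of mass at least $3/(20\sigma)$. For fixed $q\neq1$ the theorem gives the rate $n^{-1/2}$ in Theorems~1.1 and~1.2 of~\cite{HMV}, with the counts centred at their means.

To apply it for general $q$ we need the variances. Put
\[
v_k(n,q)=\begin{cases}
n(1-q)\,q^{\max(k-1,\,1)}&\text{if }q\le1,\\
n(1-1/q)\,q^{-\max(k/2-1,\,1)}&\text{if $q>1$ and $k$ is even,}\\
0&\text{if $q>1$ and $k$ is odd.}
\end{cases}
\]

\begin{thm}\label{thm:var}
The ratio $(1+\Var C_k)/(1+v_k(n,q))$ lies between two positive constants that depend only on $k$. For an arbitrary sequence $q=q(n)$, the variable $(C_k-\E C_k)/\sqrt{\Var C_k}$ converges in distribution to a standard normal if and only if $v_k(n,q)\to\infty$.
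\end{thm}

Near $q=1$ we can say much more, and the approximation holds in total variation.

\begin{thm}\label{thm:Po}
Let $Y_1,Y_2,\dots$ be independent with $Y_k\sim\Po(\E C_k)$.
\begin{enumerate}
\item For every $\ell$ there is a constant $K$ such that, for all $n\ge1$ and $q>0$,
\[
\dtv\big((C_1,\dots,C_\ell),(Y_1,\dots,Y_\ell)\big)\le K\Big(|\log q|+\frac1n\Big).
\]
\item There is a constant $c>0$ such that $\liminf_{n\to\infty}\dtv(C_1,Y_1)\ge c(1-q)$ for every fixed $q\in[0.8,1)$.
\end{enumerate}
\end{thm}

Thus there is no threshold sequence $q(n)\to1$ beyond which the Poisson law breaks down. Gaussian fluctuations appear as soon as $n|1-q|\to\infty$, because the Poisson means then diverge. The next result identifies these means outside Mukherjee's window.

\begin{thm}\label{thm:mean}
Fix $k$, and suppose that $q\to1$ and $n|1-q|\to\infty$.
\begin{enumerate}
\item If $k$ is dense then $\E C_k=(\gamma_k+o(1))\,n|1-q|$, where
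\[
\gamma_k=\frac1{2\pi k}\int_\R\Big(\frac{\pi t}{\sinh\pi t}\Big)^k\,dt .
\]
\item If $k$ is sparse then $\E C_k\to\frac1{2k}$.
\end{enumerate}
\end{thm}

For example, $\gamma_1=\frac14$ and $\gamma_2=\frac1{12}$. In this regime Theorems~\ref{thm:Po} and~\ref{thm:mean} give the full joint limit law. The counts are asymptotically independent, the standardized dense counts are standard normal, and the sparse counts are $\Po(1/(2k))$ for both parities of $n$.

Letting $q$ tend to $1$ slowly, we also learn about the fixed-$q$ limits of~\cite{HMV}. For dense $k$ we get $\lim_n\E C_k/n\sim\gamma_k|1-q|$ as $q\to1$. As $q\downarrow1$, both limit laws for the odd cycles converge to the product of the laws $\Po(1/(2k))$. The constant $\frac14$ and the limiting mean $\frac12$ for fixed points were found in~\cite{HMV}.

Finally, for fixed $q>1$ let $c_o$ and $c_e$ be the means of the limit laws of $C_1$ along odd and even $n$. It was left open in~\cite{HMV} whether $c_o>\frac12>c_e$. This follows from an exact formula.

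\begin{thm}\label{thm:parity}
For every $q>1$ we have $c_o-\frac12=\frac12-c_e=\frac12\prod_{i\ge1}\big(\frac{q^i-1}{q^i+1}\big)^2>0$.
\end{thm}

\subsection*{An outline of the ideas behind the proofs}

When $q$ is close to $1$, a short cycle can be merged into a nearby long cycle by one transposition, at bounded cost in probability. Reversing this move gives, up to a small correction, an identity $\E[C_kF(C)]=\E[\Lambda_kF(C+e_k)]$. If $\Lambda_k$ were constant, this would characterize independent Poisson variables. Such uses of transpositions and switchings are familiar from Stein's method~\cite{CDM,Johnson}.

The main new ingredient is a variance inequality for functions that are Lipschitz in the Hamming distance. It holds uniformly in $n$ and $q$, and shows that $\Lambda_k$ is concentrated. Its proof is a martingale argument, as in Maurey's work~\cite{Maurey} on uniform permutations, with a coupling designed for the Mallows measure.

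For Theorem~\ref{thm:Po} we insert the identity twice into Barbour's immigration--death interpolation~\cite{Barbour}. The second use avoids the logarithmic factor that usually appears in multivariate Poisson approximation. For independent summands that factor was removed in~\cite{Roos,Barbour2}.

For Theorem~\ref{thm:BE} we use Tikhomirov's method~\cite{Tikh}. Applied directly to the cycle counts, it loses powers of $\log(1/|1-q|)$. We therefore apply it to $\Lambda_k$, whose small variance absorbs the loss.

Theorem~\ref{thm:mean} comes from a local limit theorem in which the displacements become independent logistic variables. This is an analogue, for $n|1-q|\to\infty$, of the local estimate in~\cite{Mukherjee}. The factor $\frac12$ for odd cycles turns out to be a Jacobian.

\section{Notation and preliminaries}\label{sec:prelim}

We fix $\ell$, which we may take to be even, and write $C=(C_1,\dots,C_\ell)$ and $\lambda_k=\E C_k$. The letters $K,c$ denote positive constants that depend only on $\ell$ and may change from line to line. We write $\wt X=X-\E X$ and $\Cov(X,U)=\E[\wt XU]$, also for complex variables, and $\|X\|_r$ is the $L^r$ norm. Set
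\[
\eps=|\log q|,\quad p=e^{-\eps},\quad\delta=\min(1,\eps+1/n),\quad w=\lfloor1/\delta\rfloor,\quad\theta=\min(p,e^{-\delta})^w .
\]
Then $w\le n$, $\frac12\le\delta w\le1$ and $\theta\le\min(p,e^{-1/2})$.

Let $r_n(x)=n+1-x$. If $q\le1$ put $\Theta=\Pi$ and $\phi(x)=x$. If $q>1$ put $\Theta=r_n\circ\Pi$ and $\phi(x)=|x-\frac{n+1}2|$. In both cases $\Theta\sim\Mallows(n,p)$, $\phi\circ\Pi=\phi\circ\Theta$, and
\[
|\phi(\Pi(x))-\phi(x)|\le|\Theta(x)-x| .
\]
We call $\Theta(x)-x$ the \emph{displacement} of $x$. The laws of $\Pi$ and $\Theta$ are invariant under inversion, and the normalizing constant for $\Theta$ is $\cZ_n=\prod_{i\le n}(1+p+\dots+p^{i-1})$.

We generate $\Theta$ by Mallows' procedure. The variables $Z_1,\dots,Z_n$ are independent, with $\Pp(Z_t=j)$ proportional to $p^{j-1}$ for $1\le j\le n+1-t$, and $\Theta(t)$ is the $Z_t$-th smallest value not among $\Theta(1),\dots,\Theta(t-1)$. Hence
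\begin{equation}\label{eq:code}
\Theta(x)=x+Z_x-1-|\{j<x:\Theta(j)>\Theta(x)\}| .
\end{equation}
By~\cite[Theorem 1.1]{BP} we have, for $t\ge0$,
\begin{equation}\label{eq:disp}
\Pp(|\Theta(x)-x|\ge t)\le2p^t,\qquad\text{and so}\qquad\Pp(|\Theta(x)-x|\ge t)\le6\theta^{t/w}\le6e^{-\delta t}.
\end{equation}
The second form follows because only $t\le n$ matters. We also recall that for $x<y$,
\begin{equation}\label{eq:swap}
\inv(\pi\circ(x\,y))-\inv(\pi)=\pm\big(1+2\,|\{z:x<z<y,\ \pi(z)\text{ lies between }\pi(x),\pi(y)\}|\big),
\end{equation}
with the sign of $\pi(y)-\pi(x)$.

\begin{lem}\label{lem:pattern}
For distinct $x_1,\dots,x_r$ and distinct $y_1,\dots,y_r$ in $[n]$,
\[
\Pp(\Theta(x_a)=y_a\text{ for all }a)\le K_r\,\delta^r\exp\big(-\delta\max_a|y_a-x_a|\big).
\]
\end{lem}

\begin{proof}
If $w<2r$ this follows from~\eqref{eq:disp}. Otherwise $\eps w\le1$, and we can choose disjoint sets $J_a\subseteq[n]\setminus\{x_1,\dots,x_r\}$ of size $\lfloor w/2r\rfloor$ whose elements are within distance $w$ of $x_a$. For $\pi$ in our event and $j_a\in J_a$, let $\pi'=\pi\circ(x_1\,j_1)\circ\dots\circ(x_r\,j_r)$. Since $j_a=\pi'^{-1}(y_a)$, the permutation $\pi'$ determines $\pi$ and the $j_a$. By~\eqref{eq:swap}, $\Pp(\Theta=\pi)\le e^{2r}\Pp(\Theta=\pi')$. Moreover $|\pi'^{-1}(y_a)-y_a|\ge|x_a-y_a|-w$. Now sum over $\pi$ and the $j_a$, and apply~\eqref{eq:disp} to $\Theta^{-1}$.
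\end{proof}

We partition $[n]$ into intervals with between $w$ and $2w$ elements, called \emph{blocks}, and write $B(x)$ for the block containing $x$. Let $kC_{k,B}$ be the number of points of $B$ that lie in $k$-cycles, so that $C_k=\sum_BC_{k,B}$. Put
\[
N_k=n\delta,\quad\omega_{k,B}=1\quad(k\text{ dense}),\qquad\quad N_k=1,\quad\omega_{k,B}=e^{-\delta\min\phi(B)}\quad(k\text{ sparse}).
\]
In both cases $\sum_B\omega_{k,B}^c\le KN_k$.

\begin{lem}\label{lem:orbit}
\begin{enumerate}
\item If $|i|\le2\ell$ then $\Pp(|\phi(\Pi^i(x))-\phi(x)|\ge t)\le Ke^{-c\delta t}$.
\item If $k\le\ell$ and $r\ge1$ then $\E C_{k,B}^r\le K_r\,\omega_{k,B}^c$. In particular $\|C_k\|_2\le K$ for sparse $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By inversion we may assume $i>0$. The first $i$ steps of the orbit of $x$ use $r\le2\ell$ distinct edges, which are determined by their displacements $d_1,\dots,d_r$. The event forces $\max|d_a|\ge t/2\ell$. Summing Lemma~\ref{lem:pattern} over all such vectors gives the bound.

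(ii) A $k$-cycle through a given point is determined by $k-1$ displacements. So by Lemma~\ref{lem:pattern}, $r$ given points lie in $r$ different $k$-cycles with probability at most $K_r\delta^r$. This bounds the factorial moments of the number of $k$-cycles meeting $B$, and hence all moments of $C_{k,B}$.

Now let $k$ be sparse. The displacements along a cycle $x_1,\dots,x_k$ are $d_a=n+1-x_a-x_{a+1}$. Their alternating sum shows that $2\phi(x_1)\le k\max|d_a|$. So the sum for $r=1$ gains a factor $e^{-\delta\phi(x_1)/k}$, and $\E C_{k,B}\le K\omega_{k,B}^c$. Finish with $(\E C_{k,B}^r)^2\le\E C_{k,B}\,\E C_{k,B}^{2r-1}$.
\end{proof}

\section{Three tools}

\subsection{A variance inequality}

\begin{prop}\label{prop:var}
Let $F:S_n\to\R$ and $\chi_1,\dots,\chi_n:S_n\to[0,\infty)$ satisfy
\[
|F(\pi)-F(\pi')|\le\sum_{d:\,\pi(d)\ne\pi'(d)}\big(\chi_d(\pi)+\chi_d(\pi')\big)\qquad(\pi,\pi'\in S_n).
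\]
Then $\Var F(\Pi)\le K\sum_d\|\chi_d(\Pi)\|_4^2$, where $K$ is an absolute constant.
\end{prop}

\begin{proof}
Composing with $r_n$ and inverting, we may assume that $\Pi=\Theta$ and that the sum runs over the set $D$ of values $y$ with $\pi^{-1}(y)\ne\pi'^{-1}(y)$.

Condition on $\cF_{t-1}=\sigma(\Theta(1),\dots,\Theta(t-1))$, and let $u<v$ be unused values. We first couple a sample $\pi$ conditioned on $\Theta(t)=v$ with a sample $\pi'$ conditioned on $\Theta(t)=u$. After step $t$, and until they coincide, the two sets of unused values will have the form $S\cup\{z\}$ and $S\cup\{v\}$ with $u\le z<v$. Initially $z=u$.

Let $s_1<\dots<s_g$ be the elements of $S$ between $z$ and $v$, and let $\alpha$ be the probability that $\pi$ takes $z$ next. Then $\pi$ takes $s_h$ with probability $\alpha p^h$, while $\pi'$ takes $s_h$ with probability $\alpha p^{h-1}$ and $v$ with probability $\alpha p^g$. Every other value has the same probability for both. We give the pair $(z,s_h)$ probability $\alpha p^{h-1}(1-p)$ and the pair $(z,v)$ probability $\alpha p^g$, and otherwise let both take the same value. After $(z,s_h)$ the role of $z$ passes to $s_h$. After $(z,v)$ the unused sets coincide, and from then on the two samples make the same choices.

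This coupling can be generated in two ways, using independent coins with success probability $1-p$.
\begin{itemize}
\item Sample $\pi$ first. When it takes $z$, toss coins for $s_1,s_2,\dots$ in turn. Let $\pi'$ take the first success, or $v$ if there is none. Otherwise $\pi'$ copies $\pi$.
\item Sample $\pi'$ first. When it takes $v$, let $\pi$ take $z$. When it takes $s_h$, toss a coin for $s_h$, and let $\pi$ take $z$ if it succeeds. Otherwise $\pi$ copies $\pi'$.
\end{itemize}
In either description at most one coin is tossed for each value, and $D$ consists of $u$, $v$ and the successes. Hence $D\subseteq[u,v]$, and each unused $y\in(u,v)$ lies in $D$ with probability at most $1-p$ given $\pi$, and also given $\pi'$. Let $\Gamma_{u,v}=\Gamma_{v,u}=\chi_u+\chi_v+(1-p)\sum_y\chi_y$, where the sum is over these $y$. We have shown that
\[
|\E F(\pi)-\E F(\pi')|\le\E\,\Gamma_{u,v}(\pi)+\E\,\Gamma_{u,v}(\pi').
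\]

Let $U_t$ be a copy of $\Theta(t)$ that is independent of $\Theta$ given $\cF_{t-1}$. Let $I_t$ be the set of unused values strictly between $U_t$ and $\Theta(t)$. Decomposing the variance into martingale differences and using Jensen's inequality, we get
\[
\Var F\le2\sum_t\E\,\Gamma_{U_t,\Theta(t)}(\Theta)^2\le6\sum_y\E\big[\chi_y(\Theta)^2(1+A_y+A_y')\big],
\]
where
\[
A_y=\sum_th_t,\qquad h_t=\Pp(\Theta(t)=y\mid\cF_{t-1}),\qquad A_y'=(1-p)^2\sum_t|I_t|\,1_{\{y\in I_t\}} .
\]
Since $\E[\sum_{s\ge t}h_s\mid\cF_{t-1}]\le1$, we have $\E A_y^2\le2\E A_y=2$. Next, $|I_t|$ is at most the sum of two copies of $Z_t$, so $(1-p)\||I_t|\|_4\le K$. Also $\Pp(y\in I_t)\le4p^{|y-t|}$ by~\eqref{eq:disp}. Thus $\|A_y'\|_2\le K(1-p)\sum_tp^{|y-t|/4}\le K$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Sums of local variables}

For a block $B$ and $m\ge0$ let $I_{B,m}=\{i\in[n]:\dist(\phi(i),\phi(B))\le mw\}$ and $\cF_{B,m}=\sigma(Z_i:i\in I_{B,m})$. Let $\cF_{B,-1}$ be trivial. We write $(B,m)\sim(B',m')$ if $I_{B,m}$ meets $I_{B',m'}$. Given $B,m,m'$, this holds for at most $K(m+m'+1)$ blocks $B'$, and it implies $I_{B',m'}\subseteq I_{B,m+2m'+2}$.

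A variable $X_B$ is \emph{local at $B$} if it is a function of the points $\Pi^i(x)$ with $x\in B$ and $0\le i\le2\ell$. For a sum $X=\sum_BX_B$ of local variables we set
\[
X_{B,m}=\E[X_B\mid\cF_{B,m}]-\E[X_B\mid\cF_{B,m-1}],\qquad[X]_r=\sum_{m\ge0}(m+1)^3\Big(\sum_B\|X_{B,m}\|_r^r\Big)^{1/r}.
\]
Thus $\wt X=\sum_{B,m}X_{B,m}$. The seminorm $[X]_r$ always refers to the given representation of $X$.

\begin{lem}\label{lem:local}
Let $2\le r\le6$, and let each $X_B$ be local at $B$.
\begin{enumerate}
\item Always $\|X_{B,m}\|_r\le2\|\wt X_B\|_r$. If $|X_B|\le M$ and $m\ge K$, then $\|X_{B,m}\|_r\le KM\delta^{-1}\theta^{cm}$.
\item If $|X_B|\le Kw$ and $\|\wt X_B\|_6\le K\zeta\,\omega_{k,B}^c$ for all $B$, where $\zeta\le1$, then
\[
[X]_r\le K\sqrt\zeta\,\log^4(2/\delta)\,N_k^{1/r}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The first bound in (i) is clear. For the second, obtain $\Theta'$ from $\Theta$ by resampling the $Z_i$ with $i\notin I_{B,m}$, and let $t=\lfloor mw/(2\ell+1)\rfloor$. Call $x$ \emph{stable} for $\Theta$ if $|\Theta(x)-x|\le t$ and there is no $j<x-t$ with $\Theta(j)>\Theta(x)$. Such an inversion would displace $j$ or $x$ by at least $(x-j)/2$. So by~\eqref{eq:disp}, $x$ is unstable with probability at most $Kw\theta^{t/2w}$. Therefore, outside an event of probability $Kw^2\theta^{cm}$, all points of $I_{B,m}$ are stable for both $\Theta$ and $\Theta'$.

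Suppose they are. The relative order of $\Theta(x-t),\dots,\Theta(x)$ is determined by $Z_{x-t},\dots,Z_x$. So~\eqref{eq:code} gives $\Theta(x)=\Theta'(x)$ whenever $[x-t,x]\cap[n]\subseteq I_{B,m}$. Each step of an orbit inside $I_{B,m}$ changes $\phi$ by at most $t$. Hence the first $2\ell$ steps of the orbits starting in $B$ are unaffected by the resampling, and so is $X_B$. It follows that $\|X_B-\E[X_B\mid\cF_{B,m}]\|_r\le2M(Kw^2\theta^{cm})^{1/r}$, which gives (i).

For (ii), the geometric mean of the two bounds gives
\[
\|X_{B,m}\|_r\le K\sqrt\zeta\,\omega_{k,B}^c\min(1,\delta^{-1}e^{-cm}).
\]
Now sum over $B$ and $m$.
\end{proof}

The following is a version of Tikhomirov's expansion~\cite{Tikh}.

\begin{lem}\label{lem:tikh}
Let $X$ and $Y$ be real sums of local variables. Then $\Var X\le K[X]_2^2$, and for $t\in\R$,
\[
\big|\Cov(X,e^{itY})-it\Cov(X,Y)\,\E e^{itY}\big|\le Kt^2\big([X]_3[Y]_3^2\,|\E e^{itY}|+[X]_6[Y]_6^2\big).
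\]
\end{lem}

\begin{proof}
By an \emph{array} we mean a finite family $A=(A_{j,B})$ of complex variables, together with ranges $m_j\ge0$, such that $A_{j,B}$ is $\cF_{B,m_j}$-measurable. Write $\Sigma A$ for the sum of its entries, and
\[
\langle A\rangle_{r,s}=\sum_j(m_j+1)^s\Big(\sum_B\|A_{j,B}\|_r^r\Big)^{1/r}.
\]
Clearly $|\E\Sigma A|\le\langle A\rangle_{1,0}$. For fixed $j$, each entry is independent of each of the others, with at most $K(m_j+1)$ exceptions. So $\|\Sigma A-\E\Sigma A\|_2\le K\langle A\rangle_{2,1}$, which proves the first claim.

Let $\eta_{j,B,m}$ be the sum of $Y_{B',m}$ over all $B'$ with $(B',m)\sim(B,m_j)$, and let $\eta_{j,B}=\sum_m\eta_{j,B,m}$. Counting neighbours gives
\begin{equation}\label{eq:eta}
\Big(\sum_B\|\eta_{j,B,m}\|_r^r\Big)^{1/r}\le K(m_j+m+1)\Big(\sum_B\|Y_{B,m}\|_r^r\Big)^{1/r}.
\end{equation}
Define an array $\cH A$, indexed by the pairs $(j,m)$ and with ranges $m_j+2m+2$, by
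\[
(\cH A)_{(j,m),B}=\wt A_{j,B}\Big(e^{-it\sum_{u<m}\eta_{j,B,u}}-e^{-it\sum_{u\le m}\eta_{j,B,u}}\Big).
\]
This entry has modulus at most $|t\wt A_{j,B}\eta_{j,B,m}|$. So~\eqref{eq:eta} and H\"older's inequality give
\begin{equation}\label{eq:H}
\langle\cH A\rangle_{r,s}\le K|t|\,\langle A\rangle_{r_1,s+1}[Y]_{r_2}\qquad(s\le2,\ 1/r=1/r_1+1/r_2).
\end{equation}
By telescoping, $\Sigma\cH A=\sum_{j,B}\wt A_{j,B}(1-e^{-it\eta_{j,B}})$. As $Y-\eta_{j,B}$ is independent of $A_{j,B}$, we obtain
\[
\Cov(\Sigma A,e^{itY})=\E[e^{itY}\Sigma\cH A]=\E[\Sigma\cH A]\,\E e^{itY}+\Cov(\Sigma\cH A,e^{itY}).
\]
Take $A=(X_{B,m})$ and use this identity twice:
\[
\Cov(X,e^{itY})=\big(\E\Sigma\cH A+\E\Sigma\cH^2A\big)\E e^{itY}+\Cov(\Sigma\cH^2A,e^{itY}).
\]
By~\eqref{eq:H}, the last term is at most $K\langle\cH^2A\rangle_{2,1}\le Kt^2[X]_6[Y]_6^2$ in modulus, and $|\E\Sigma\cH^2A|\le Kt^2[X]_3[Y]_3^2$. Finally $\sum_{j,B}\E[A_{j,B}\eta_{j,B}]=\Cov(X,Y)$, so Taylor's formula and~\eqref{eq:eta} give
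\[
|\E\Sigma\cH A-it\Cov(X,Y)|\le\tfrac12t^2\sum_{j,B}\E\big[|A_{j,B}|\,\eta_{j,B}^2\big]\le Kt^2[X]_3[Y]_3^2 .\qedhere
\]
\end{proof}

\subsection{Splitting and merging cycles}

In this subsection $\delta\le\frac12$, so that $\eps w\le1$. Let $\cL(\pi)$ be the set of points in cycles of length greater than $\ell$, and let $\nu_B(\pi)=\max(|B\cap\cL(\pi)|,|B|/2)$.

Fix $k\le\ell$. Call $x$ a \emph{splitting point} of $\pi$ if its cycle has length greater than $\ell+k$ and $y=\pi^k(x)$ lies in $B(x)$. In that case let $\pi^x=\pi\circ(x\,y)$. In $\pi^x$ the points $\pi(x),\dots,\pi^k(x)$ form a $k$-cycle, and the rest of the old cycle is still longer than $\ell$. So $C(\pi^x)=C(\pi)+e_k$, where $e_k$ is the $k$-th unit vector. Define
\[
\Lambda_{k,x}(\pi)=\frac{q^{\inv(\pi^x)-\inv(\pi)}}{k\,\nu_{B(x)}(\pi^x)}
\]
if $x$ is a splitting point, and $\Lambda_{k,x}(\pi)=0$ otherwise. By~\eqref{eq:swap}, $\Lambda_{k,x}\le K\delta$. Further let
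\[
\Lambda_{k,B}=\sum_{x\in B}\Lambda_{k,x},\qquad R_{k,B}=C_{k,B}\Big(1-\frac{|B\cap\cL|}{\nu_B}\Big).
\]
These variables are nonnegative and local at $B$. Let $\Lambda_k$ and $R_k$ be their sums over all blocks.

The map $(\pi,x)\mapsto(\pi^x,x,y)$ is a bijection from the pairs in which $x\in B$ is a splitting point onto the triples $(\pi',x,y)$ in which $x\in B\cap\cL(\pi')$ and $y\in B$ lies in a $k$-cycle of $\pi'$. Hence for every function $G$ on $S_n$,
\begin{equation}\label{eq:merge}
\E\big[(C_{k,B}-R_{k,B})\,G(\Pi)\big]=\E\sum_{x\in B}\Lambda_{k,x}(\Pi)\,G(\Pi^x).
\end{equation}
Summing over $B$, we find that for every function $F$ of the cycle counts,
\begin{equation}\label{eq:mecke}
\E[(C_k-R_k)F(C)]=\E[\Lambda_kF(C+e_k)] .
\end{equation}
In particular
\begin{equation}\label{eq:cov}
\lambda_k=\E\Lambda_k+\E R_k,\qquad\Cov(C_k,C_j)=1_{\{j=k\}}\E\Lambda_k+\Cov(\Lambda_k+R_k,C_j).
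\end{equation}

\begin{lem}\label{lem:Lambda}
Let $\delta\le\frac12$ and $k\le\ell$.
\begin{enumerate}
\item Composing $\pi$ with a transposition changes $\Lambda_k(\pi)$ by at most $K\delta$.
\item $\Var\Lambda_k\le K\delta N_k$, $\E R_k\le K\delta N_k$ and $\Var R_k\le K\delta^2N_k$.
\item For $r\in\{3,6\}$ we have $[C_k]_r\le K\log^4(2/\delta)N_k^{1/r}$ and $[\Lambda_k]_r+[R_k]_r\le K\delta^cN_k^{1/r}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi,\pi'$ differ on the set of positions $D$. Call $z$ \emph{affected} if $\pi^i(z)\in D$ for some $0\le i\le2\ell$. This condition is symmetric in $\pi$ and $\pi'$. Suppose that $B$ contains $b$ affected points, and let $x\in B$ be unaffected. Then $x$ is a splitting point of both permutations or of neither. In the first case the exponents in $\Lambda_{k,x}$ differ by at most $2b$, by~\eqref{eq:swap}, and the two values of $\nu_B$ differ by at most $b$. As $b\le2w$, it follows that $|\Lambda_{k,x}(\pi)-\Lambda_{k,x}(\pi')|\le K\delta b\,\Lambda_{k,x}(\pi)$.

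So, with $\xi_z=1_{\{z\in B\}}(\Lambda_{k,z}+K\delta\Lambda_{k,B})$, the change in $\Lambda_{k,B}$ is at most the sum of $\xi_z(\pi)+\xi_z(\pi')$ over the affected $z$. Therefore $\Lambda_{k,B}$ satisfies the hypothesis of Proposition~\ref{prop:var} with
\[
\chi_d^B(\pi)=\sum_{i=0}^{2\ell}\xi_{\pi^{-i}(d)}(\pi).
\]
Since $\sum_B\chi_d^B\le K\delta$, we obtain (i), and also $\Var\Lambda_k\le Kn\delta^2$. The latter is the required bound for dense $k$.

Next we bound $\Var\Lambda_{k,B}$. Put $\mu_d=\E\chi_d^B/\delta$. By Lemma~\ref{lem:orbit}(i), $\mu_d\le Ke^{-c\delta\dist(\phi(d),\phi(B))}$, so $\sum_d\mu_d^{1/3}\le K/\delta$. By~\eqref{eq:merge} and Lemma~\ref{lem:orbit}(ii),
\[
\sum_d\mu_d\le K\E\Lambda_{k,B}/\delta\le K\E C_{k,B}/\delta\le K\omega_{k,B}^c/\delta .
\]
Also $\|\chi_d^B\|_4^2\le K\delta^2\mu_d^{1/2}$, because $\chi_d^B\le K\delta$. Proposition~\ref{prop:var} and H\"older's inequality now give
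\[
\Var\Lambda_{k,B}\le K\delta^2\Big(\sum_d\mu_d\Big)^{1/4}\Big(\sum_d\mu_d^{1/3}\Big)^{3/4}\le K\delta\,\omega_{k,B}^c .
\]
For sparse $k$, summing standard deviations yields $\Var\Lambda_k\le K\delta$. For all $k$ we get $\|\wt\Lambda_{k,B}\|_6\le K\delta^{1/6}\omega_{k,B}^c$, since $\Lambda_{k,B}\le K$.

Finally, $R_{k,B}\le C_{k,B}$, and $R_{k,B}=0$ unless $\sum_{j\le\ell}jC_{j,B}>w/2$. By Lemma~\ref{lem:orbit}(ii) and Markov's inequality, this event has probability at most $K\delta^{48}$. Hence $\|R_{k,B}\|_6\le K\delta^4\omega_{k,B}^c$, which bounds $\E R_k$. Lemma~\ref{lem:local}(ii) now gives (iii), as well as $[R_k]_2\le K\delta\sqrt{N_k}$. The bound on $\Var R_k$ follows from Lemma~\ref{lem:tikh}.
\end{proof}

\section{The proof of Theorem~\ref{thm:mean}}

For $0\le x,y\le n$ let $H(x,y)=|\{i>x:\Theta(i)\le y\}|$.

\begin{lem}\label{lem:height}
Let $p<1$, $V=p^{-H(x,y)}$ and $A=p^{x-y}(1-p^y)(1-p^{n-x})/(1-p^n)$. Then $\E V=1+A$ and $\Var V\le(p^{-1}-1)A$.
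\end{lem}

\begin{proof}
Fix $y$ and let $x$ increase. At $x=0$ we have $V=p^{-y}$. When $m=n-x$ values remain, the next step multiplies $V$ by $p$ with probability $(1-1/V)/(1-p^m)$, and otherwise leaves it unchanged. In conditional expectation this step multiplies
\[
V-1\quad\text{by}\quad\frac{p-p^m}{1-p^m},\qquad\text{and}\qquad(V-1)(V-p^{-1})\quad\text{by}\quad\frac{p^2-p^m}{1-p^m}.
\]
The first relation gives $\E(V-1)=A$. The second factor is at most the square of the first, and $0\le(V-1)(V-p^{-1})\le(V-1)^2$. Hence $\E[(V-1)(V-p^{-1})]\le A^2$, which is the variance bound.
\end{proof}

Let $x_1,\dots,x_k$ be distinct, and likewise $y_1,\dots,y_k$. Let $x_a'$ be the number of elements of $[n]\setminus\{x_1,\dots,x_k\}$ below $x_a$, and define $y_a'$ in the same way. Deleting the points $(x_a,y_a)$ from the graph of $\Theta$, and counting the inversions in which they take part, gives
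\begin{equation}\label{eq:delete}
\Pp(\Theta(x_a)=y_a\text{ for all }a)=\frac{\cZ_{n-k}}{\cZ_n}\,p^{\iota}\,\E\prod_{a=1}^kp^{x_a'-y_a'+2H'(x_a',y_a')}.
\end{equation}
Here $\iota$ is the number of inversions among the $k$ points, and $H'$ is the function $H$ of a $\Mallows(n-k,p)$ permutation.

Now let $\eps\to0$ and $n\eps\to\infty$, so that $\delta\sim\eps\sim|1-q|$ and $\cZ_{n-k}/\cZ_n\sim\eps^k$. Suppose that $\eps|x_a-y_a|$ stays bounded and $\eps\min(x_a,n-x_a)\to\infty$ for each $a$. By Lemma~\ref{lem:height}, $p^{-H'(x_a',y_a')}-1-p^{x_a-y_a}\to0$ in probability. Bounded convergence in~\eqref{eq:delete} gives
\begin{equation}\label{eq:llt}
\Pp(\Theta(x_a)=y_a\text{ for all }a)=(1+o(1))\prod_{a=1}^k\eps f\big(\eps(y_a-x_a)\big),\qquad f(z)=\frac{e^z}{(1+e^z)^2}.
\end{equation}
The logistic density $f$ is even and has characteristic function $\pi t/\sinh\pi t$.

We have $k\lambda_k=\sum\Pp(\Pi(x_a)=x_{a+1}\text{ for all }a)$, where the sum is over distinct $x_1,\dots,x_k$ and $x_{k+1}=x_1$. Let $d_1,\dots,d_k$ be the corresponding displacements.

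Suppose first that $k$ is dense. The cycle is determined by $x_1,d_1,\dots,d_{k-1}$. The last displacement is given by $\sum d_a=0$ if $q<1$, and by $\sum(-1)^ad_a=0$ if $q>1$. For all but $o(n)$ values of $x_1$, formula~\eqref{eq:llt} applies whenever the $\eps d_a$ are bounded. Lemma~\ref{lem:pattern} supplies an integrable bound for all terms, and tuples with a repeated point are negligible in the Riemann sum. Therefore
\[
\frac{k\lambda_k}{n\eps}\to f^{*k}(0)=k\gamma_k ,
\]
the last equality by Fourier inversion.

Suppose next that $k$ is sparse, and put $z_a=\eps(x_a-\frac{n+1}2)$. Then $\eps d_a=-(z_a+z_{a+1})$. As $k$ is odd, the linear map $(z_a)\mapsto(z_a+z_{a+1})$ has determinant $2$. So Lemma~\ref{lem:pattern} again supplies an integrable bound, and
\[
k\lambda_k\to\int_{\R^k}\prod_{a=1}^kf(z_a+z_{a+1})\,dz=\frac12\Big(\int_\R f\Big)^k=\frac12 .
\]
This proves Theorem~\ref{thm:mean}.\qed

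\medskip
We record a consequence for later use.

\begin{lem}\label{lem:delta0}
There is a $\delta_0=\delta_0(\ell)\in(0,\frac12]$ such that whenever $\delta\le\delta_0$ we have $cN_k\le\lambda_k\le KN_k$ and $\E\Lambda_k\ge\lambda_k/2$ for all $k\le\ell$, and
\[
\tfrac12\sum_ka_k^2\lambda_k\le\Var\sum_ka_kC_k\le2\sum_ka_k^2\lambda_k\qquad\text{for all }a\in\R^\ell.
\]
\end{lem}

\begin{proof}
Every sequence of parameters with $\delta\to0$ has a subsequence along which $n(1-q)$ converges in $[-\infty,\infty]$. Along it, $\lambda_k/N_k$ has a positive finite limit. This follows from Theorem~\ref{thm:mean} if $n|1-q|\to\infty$, and otherwise from Mukherjee's theorem quoted in the introduction. Thus $cN_k\le\lambda_k\le KN_k$ for small $\delta$.

By~\eqref{eq:cov} and Lemma~\ref{lem:Lambda}(ii), $\E\Lambda_k=(1+O(\delta))\lambda_k$ and $\Var C_k\le\lambda_k+K\sqrt{\delta\lambda_k\Var C_k}$. Hence $\Var C_k\le K\lambda_k$. Using~\eqref{eq:cov} once more, $\Cov(C_k,C_j)=1_{\{j=k\}}\lambda_k+O(\sqrt{\delta\lambda_j\lambda_k})$, and the lemma follows.
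\end{proof}

\section{The proofs of Theorems~\ref{thm:BE} and~\ref{thm:var}}

We normalize so that $\max|a_k|=1$. Theorem~\ref{thm:BE} is trivial when $\sigma$ is bounded, so in proving it we assume that $\sigma\ge1$ and that $n$ exceeds a suitable constant. Let $\psi(t)=\E e^{it\wt W}$. We will show that for $|t|\le1$,
\begin{equation}\label{eq:goal}
\big|\Cov(W,e^{itW})-it\sigma^2\,\E e^{itW}\big|\le Kt^2\big(\sigma^2|\psi(t)|+\sigma\big).
\end{equation}

\subsection{The case $\delta\le\delta_0$}

By~\eqref{eq:mecke},
\[
\Cov(C_k,e^{itW})=(e^{ita_k}-1)\,\E\Lambda_k\,\E e^{itW}+e^{ita_k}\Cov(\Lambda_k,e^{itW})+\Cov(R_k,e^{itW}),
\]
while $\Cov(C_k,W)=a_k\E\Lambda_k+\Cov(\Lambda_k+R_k,W)$ by~\eqref{eq:cov}. We apply Lemma~\ref{lem:tikh} to the last two terms of the display, expand $e^{ita_k}$, multiply by $a_k$ and sum over $k$. This bounds the left side of~\eqref{eq:goal} by
\[
Kt^2\Big(|\psi(t)|\sum_k\big(|a_k|^3\lambda_k+a_k^2|\Cov(\Lambda_k,W)|\big)+|\psi(t)|\,Q_3+Q_6\Big),
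\]
where $Q_r=\sum_k|a_k|([\Lambda_k]_r+[R_k]_r)[W]_r^2$.

By Lemma~\ref{lem:delta0}, $|a_k|^rN_k\le a_k^2N_k\le K\sigma^2$ for $r\ge2$. So the sum over $k$ is at most $K\sigma^2$, by Lemma~\ref{lem:Lambda}(ii). By Lemma~\ref{lem:Lambda}(iii),
\[
Q_r\le K\delta^c\log^8(2/\delta)\Big(\sum_k|a_k|N_k^{1/r}\Big)^3\le K\sigma^{6/r}.
\]
This proves~\eqref{eq:goal}.

\subsection{The case $\delta>\delta_0$}

Since $n$ is large, we now have $p\le1-c$ and $w\le K$. Let $h=1$ if $q<1$ and $h=2$ if $q>1$, and let $L=\ell/h$. Put
\[
b_j=\frac{a_{hj}}{hj}-\frac{a_h}h\quad(1\le j\le L),\qquad b_{L+1}=-\frac{a_h}h,\qquad\rho_r=\sum_{j=2}^{L+1}|b_j|^rp^{j-1}.
\]
Note that $b_1=0$. Let $X_x=b_j$ if $x$ lies in an $hj$-cycle with $j\le L$, let $X_x=b_{L+1}$ if $x\in\cL(\Pi)$, and let $X_x=0$ otherwise. Then
\begin{equation}\label{eq:rep}
W-\frac{na_h}h=\sum_xX_x+\sum_{k\le\ell\text{ sparse}}\Big(a_k-\frac{ka_h}h\Big)C_k .
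\end{equation}
We compute $[W]_r$ from this representation, grouping the terms by blocks.

\begin{lem}\label{lem:far}
We have $[W]_r\le K(1+n\rho_r)^{1/r}$ for $r\in\{2,3,6\}$, and $\Var W\ge cn\rho_2$.
\end{lem}

\begin{proof}
We first show that for $2\le j\le L+1$,
\begin{equation}\label{eq:long}
\Pp\big(x\text{ lies in a cycle of length greater than }h(j-1)\big)\le Kp^{j-1}.
\end{equation}
On such a cycle $\phi$ takes at least $j$ values. So there are $j-1$ consecutive levels $u$, within distance $j$ of $\phi(x)$, for which $\Theta$ does not preserve the interval $\{\phi\le u\}$. Looking at the endpoints of these intervals, we find a set $T$ of $j-1$ integers, out of boundedly many possible sets, such that $\Theta([t])\ne[t]$ for all $t\in T$.

By~\eqref{eq:code}, for each $t\in T$ there is an $i\le t$ with $i+Z_i-1>t$. Choose one, and group the elements of $T$ according to this choice. A group $T'$ belonging to $i$ forces $Z_i-1\ge|T'|+\min T'-i$, which has probability at most $p^{|T'|+\min T'-i}$. Different groups involve independent variables. Summing over the groupings and the indices $i\le\min T'$ gives~\eqref{eq:long}.

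It follows that $\|X_x\|_r^r\le K\rho_r$. Let $X_B=\sum_{x\in B}X_x$ and $M=\max|b_j|$, so that $|X_B|\le KM$ and $Mp^L\le\rho_r^{1/r}$. Since $\theta\le\min(p,e^{-1/2})$, the two bounds of Lemma~\ref{lem:local}(i) give $\|X_{B,m}\|_r\le K\rho_r^{1/r}e^{-cm}$ for all $m$. So the first sum in~\eqref{eq:rep} contributes at most $K(n\rho_r)^{1/r}$ to $[W]_r$. The second contributes at most $K$, by Lemmas~\ref{lem:orbit}(ii) and~\ref{lem:local}(ii).

For the lower bound take at least $cn$ disjoint intervals $J\subseteq[1,n/2]$ with $L+1$ elements each. Call $J$ \emph{good} if $\Theta$ preserves $J$ and, in case $q>1$, also $r_n(J)$. If $[n]$ is cut into five consecutive intervals of lengths $n_1,\dots,n_5$, then $\Theta$ preserves all of them with probability
\[
\cZ_{n_1}\cdots\cZ_{n_5}/\cZ_n\ge\prod_{i\ge1}(1-p^i)^5\ge c .
\]
So the expected number of good intervals is at least $cn$.

Condition on which intervals are good, and on $\Theta$ outside the good intervals (and their reflections, if $q>1$). The restrictions of $\Theta$ to these intervals are then independent $\Mallows(L+1,p)$ permutations, and the good intervals make independent contributions to $W$. With probability at least $c$, the restrictions belonging to a given $J$ are identities, and $\Pi$ has only $h$-cycles there. With probability at least $cp^{j-1}$, the restriction to $J$ is instead the cycle $(1\,2\,\cdots\,j)$, while that to $r_n(J)$, if $q>1$, is still the identity. This creates one $hj$-cycle and changes $W$ by $hjb_j$. Each good interval therefore contributes at least $c\rho_2$ to the conditional variance.
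\end{proof}

As $|b_j|\le2$ and $\sigma\ge1$, the lemma gives $[W]_3^3\le K\sigma^2$ and $[W]_6^3\le K\sigma$. So~\eqref{eq:goal} follows from Lemma~\ref{lem:tikh} with $X=Y=W$.

\subsection{Completing the proofs}

Inequality~\eqref{eq:goal} says that $|\psi'(t)+\sigma^2t\psi(t)|\le Kt^2(\sigma^2|\psi(t)|+\sigma)$. Choose a constant $t_0\le1$ with $Kt_0\le\frac12$. On $[0,t_0]$ we then have $\frac{d}{dt}|\psi|\le-\frac12\sigma^2t|\psi|+K\sigma t^2$ almost everywhere, and so $|\psi(t)|\le e^{-\sigma^2t^2/4}+Kt/\sigma$. Substituting this back,
\[
|\psi(t)-e^{-\sigma^2t^2/2}|\le K\int_0^te^{-\sigma^2(t^2-s^2)/2}s^2\big(\sigma^2e^{-\sigma^2s^2/4}+\sigma\big)ds\le K\big(\sigma^2t^3e^{-\sigma^2t^2/4}+t/\sigma\big).
\]
By Esseen's smoothing inequality~\cite[Section XVI.3]{Feller}, the supremum in Theorem~\ref{thm:BE} is at most
\[
K\int_0^{t_0}\frac{|\psi(t)-e^{-\sigma^2t^2/2}|}t\,dt+\frac K{\sigma t_0}\le\frac K\sigma .
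\]
This proves Theorem~\ref{thm:BE}.

We turn to Theorem~\ref{thm:var}. The variance estimate is trivial for bounded $n$. For sparse $k$ it follows from Lemma~\ref{lem:orbit}(ii), and for $\delta\le\delta_0$ from Lemma~\ref{lem:delta0}. In the remaining case $k=hj$, and Lemmas~\ref{lem:tikh} and~\ref{lem:far} give $cn\rho_2\le\Var C_k\le K(1+n\rho_2)$. Here $\rho_2$ is of order $p^{j-1}$ if $j\ge2$, and of order $p$ if $j=1$, as required.

If $v_k(n,q)\to\infty$, asymptotic normality follows from Theorem~\ref{thm:BE}. Otherwise the variance is bounded along a subsequence. Along it $C_k$ has an atom whose mass is bounded away from zero, so there is no normal limit.\qed

\section{The proof of Theorem~\ref{thm:Po}}

\subsection{The proof of Part (i)}

We may assume that $\delta\le\delta_0$. By Lemma~\ref{lem:delta0} we then have $\lambda_k\ge c$ and $\Var C_k\le2\lambda_k$, and we may replace $N_k$ by $\lambda_k$ in Lemma~\ref{lem:Lambda}. For a function $G$ on $\mathbb Z_{\ge0}^\ell$ write
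\[
\nabla_kG(z)=G(z+e_k)-G(z),\qquad\cD_kG(z)=z_kG(z-e_k)-\lambda_kG(z).
\]
The operators $\cD_k$ commute with each other. Let $G^{(k)}(z)$ be $G(z-e_k)$ if $z_k\ge1$, and $G(z)$ otherwise.

\begin{lem}\label{lem:DD}
If $\lambda_j\le\lambda_k$, $\|g\|_\infty\le1$ and $\|\nabla_jg\|_\infty\le\lambda_j^{-1/2}$, then $|\E\,\cD_k\cD_jg(C)|\le K\delta\sqrt{\lambda_j\lambda_k}$.
\end{lem}

\begin{proof}
All functions of the cycle counts below are evaluated at $C$. Let $G=\cD_jg$. Then $|G(z)|\le|z_j-\lambda_j|+z_j\lambda_j^{-1/2}$, so $\|G\|_2$ and $\|G^{(k)}\|_2$ are at most $K\sqrt{\lambda_j}$.

By~\eqref{eq:mecke}, $\E[(C_k-R_k)G^{(k)}]=\E[\Lambda_kG]$. We rearrange this in two ways:
\begin{align*}
\E\Lambda_k\cdot\E[G^{(k)}-G]&=\E[\wt\Lambda_kG]-\E[(\wt C_k-\wt R_k)G^{(k)}],\\
\E\,\cD_kG&=\E[\wt\Lambda_kG]+\E[\wt R_kG^{(k)}]+\E R_k\cdot\E[G^{(k)}-G].
\end{align*}
The first line gives $|\E[G^{(k)}-G]|\le K\sqrt{\lambda_j/\lambda_k}$. So by Lemma~\ref{lem:Lambda}(ii), the last two terms of the second line are at most $K\delta\sqrt{\lambda_j\lambda_k}$ in absolute value.

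For the remaining term we apply~\eqref{eq:merge}, for the length $j$, to the function $\wt\Lambda_kg^{(j)}$, and sum over the blocks. This gives
\begin{align*}
\E[\wt\Lambda_k\cD_jg]={}&\E[\wt\Lambda_k\wt\Lambda_jg]+\E\Big[g\sum_x\Lambda_{j,x}(\Pi)\big(\Lambda_k(\Pi^x)-\Lambda_k(\Pi)\big)\Big]\\
&+\E[\wt\Lambda_k\wt R_jg^{(j)}]+\E R_j\cdot\E[\wt\Lambda_k(g^{(j)}-g)],
\end{align*}
where $\Pi^x$ is obtained by splitting off a $j$-cycle. By Lemma~\ref{lem:Lambda}(i), the second term is at most $K\delta\lambda_j\le K\delta\sqrt{\lambda_j\lambda_k}$ in absolute value. The other three obey the same bound, by Lemma~\ref{lem:Lambda}(ii) and the Cauchy--Schwarz inequality.
\end{proof}

Let $F$ be the indicator of a subset of $\mathbb Z_{\ge0}^\ell$. For $s\in[0,1]$ define $T_sF(z)=\E F(z')$, where the $z_k'$ are independent and $z_k'$ is the sum of independent $\mathrm{Bi}(z_k,s)$ and $\Po((1-s)\lambda_k)$ variables. Put $\Psi(s)=\E\,T_sF(C)$. Then $\Psi(1)=\E F(C)$ and $\Psi(0)=\E F(Y_1,\dots,Y_\ell)$.

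Differentiating the binomial and Poisson weights gives $\partial_sT_sF=\sum_k\cD_kT_s\nabla_kF$. Since $T_0$ maps every function to a constant, $\Psi'(0)=0$. Moreover
\[
\Psi''(s)=\sum_{j,k}\E\,\cD_k\cD_jg_{jk}(C),\qquad g_{jk}=T_s\nabla_j\nabla_kF .
\]
If $P\sim\Po(\mu)$ and $|u|\le1$, then $|\E[u(P+1)-u(P)]|=|\E[(P-\mu)u(P)]|/\mu\le\mu^{-1/2}$. Split each Poisson variable in $T_s$ into three independent parts, and use one part for each difference. As $\nabla_jT_s=sT_s\nabla_j$, we obtain
\[
\|g_{jk}\|_\infty\le\frac K{(1-s)\sqrt{\lambda_j\lambda_k}},\qquad\|\nabla_jg_{jk}\|_\infty\le\frac{K\lambda_j^{-1/2}}{(1-s)^{3/2}\sqrt{\lambda_j\lambda_k}} .
\]
Each term of $\Psi''$ is symmetric in $j$ and $k$, so we may order them so that $\lambda_j\le\lambda_k$. Lemma~\ref{lem:DD} then gives $|\Psi''(s)|\le K\delta(1-s)^{-3/2}$. Hence
\[
|\Psi(1)-\Psi(0)|\le\int_0^1(1-s)|\Psi''(s)|\,ds\le K\delta .
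\]
This proves Part (i).\qed

\subsection{The proof of Part (ii)}

Fix $q\in[0.8,1)$. We will show that the variance of $C_1$ exceeds its mean by a factor of at least $1+(1-q)/16$ in the limit.

The process $H(t,t)$ is the arc chain of Gladkich and Peled. By~\cite[Propositions 3.3 and 3.8]{GP}, if $t\to\infty$ and $n-t\to\infty$ then $(H(t+s,t+s))_{s\ge0}$ converges in finite-dimensional distributions to a stationary birth and death chain $(\kappa_s)$. This chain moves from $j$ to $j+1$ with probability $q^{2j+1}$, moves to $j-1$ with probability $(1-q^j)^2$, and otherwise stays put. Write
\[
V_s=q^{-\kappa_s},\qquad G_s=V_s^{-2},\qquad m=(1-q)\E G_0,
\]
and omit the subscript when $s=0$. By Lemma~\ref{lem:height}, $\E V=2$ and $\Var V\le(1-q)/q$. By Jensen's inequality, $\E G\ge\frac14$.

Let $x$ and $n-x$ tend to infinity. By~\eqref{eq:delete}, the probability that $x$ is fixed tends to $m$. For $s\geq1$, the probability that $x$ and $x+s$ are both fixed tends to $(1-q)^2\E[G_0G_{s-1}]$. By Lemma~\ref{lem:local}(i), the covariance of the two indicators decays exponentially in $s$, uniformly in $x$ and in large $n$. Hence $\E C_1/n\to m$ and
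\[
\frac{\Var C_1}n\to\tau:=m-m^2+2(1-q)^2\sum_{s\ge0}\Cov(G_0,G_s),
\]
where the series converges absolutely.

The chain is reversible, and a direct computation gives $\E[V_1-2\mid V_0]=q(V_0-2)$. Decompose $\wt G$ into a multiple of this eigenfunction and an orthogonal remainder. By the spectral theorem and Abel summation, the remainder makes a nonnegative contribution to the series. So
\[
\sum_{s\ge0}\Cov(G_0,G_s)\ge\frac{\Cov(G,V)^2}{(1-q)\Var V}\ge\frac{q\Cov(G,V)^2}{(1-q)^2}.
\]
Let $U=1/V$, so that $G=U^2$. Upward and downward steps are equally likely in the stationary chain, that is, $q\E U^2=\E(1-U)^2$. This says that $2\E U-1=m$, and so $\Cov(U,V)=-m$. By Cauchy--Schwarz, $\Var U\ge qm^2/(1-q)\ge qm/4$. Therefore
\[
-\Cov(G,V)=2\E U^2-\E U=2\Var U+m\E U\ge(1+q)m/2 .
\]
Combining these bounds and using $q\ge0.8$,
\[
\tau\ge m+m^2\big(\tfrac12q(1+q)^2-1\big)\ge m\big(1+\tfrac m4\big)\ge m\big(1+\tfrac{1-q}{16}\big).
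\]
By Theorem~\ref{thm:BE}, $(C_1-\lambda_1)/\sqrt{mn}$ converges to a centred normal variable with variance $\tau/m$. On the other hand $(Y_1-\lambda_1)/\sqrt{mn}$ converges to a standard normal variable. Thus
\[
\liminf_{n\to\infty}\dtv(C_1,Y_1)\ge\Phi(1)-\Phi(\sqrt{m/\tau})\ge c(1-q).
\]
This proves Part (ii).\qed

\section{The proof of Theorem~\ref{thm:parity}}

Let $p=1/q$, and let $\Sigma$ be Gnedin and Olshanski's Mallows permutation of $\mathbb Z$ with parameter $p$. By~\cite[Theorem 1.6]{HMV}, $c_o$ and $c_e$ are the probabilities that $\Sigma(0)$ is even and odd, respectively. Write $(a;p)_r=\prod_{i=0}^{r-1}(1-ap^i)$. The formula for the law of $\Sigma(0)$ in~\cite[Theorem 5.1]{GO} gives
\[
c_o-c_e=\E(-1)^{\Sigma(0)}=(1-p)(p;p)_\infty\sum_{r,l\ge0}\frac{(-1)^{r+l}p^{rl+r+l}}{(p;p)_r(p;p)_l}.
\]
We use the $q$-binomial theorem~\cite[Section 1.3]{GR}: for $|z|<1$,
\[
\sum_{r\ge0}\frac{(a;p)_r}{(p;p)_r}z^r=\frac{(az;p)_\infty}{(z;p)_\infty}.
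\]
With $a=0$ and $z=-p^{r+1}$ it evaluates the sum over $l$ as $(-p;p)_r/(-p;p)_\infty$. With $a=z=-p$ it then evaluates the sum over $r$. The result is
\[
c_o-c_e=\frac{(1-p)(p;p)_\infty(p^2;p)_\infty}{(-p;p)_\infty^2}=\prod_{i\ge1}\Big(\frac{1-p^i}{1+p^i}\Big)^2 .
\]
Since $c_o+c_e=1$, the theorem follows.\qed

\section{Suggestions for further work}

Our constants depend on $\ell$, and we have not tried to track this dependence. It would be interesting to know how fast $\ell$ may grow in Theorem~\ref{thm:Po}, and whether the constant in Theorem~\ref{thm:BE} can be taken independent of $\ell$. The latter would give a central limit theorem for the total number of cycles for every sequence $q(n)$. Our results do not cover that statistic.

We have proved the lower bound in Theorem~\ref{thm:Po} only for $q<1$, and we expect the same order for $q>1$. We have also not worked out the discrete limit laws that arise when $q\to0$ or $q\to\infty$ so fast that $v_k(n,q)$ stays bounded.

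\end{document}
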